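\documentclass[letterpaper, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\jBra}[1]{\langle #1 \rangle}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title[A short proof of decay for Benjamin-Ono coherent states]{A short proof of spatial decay for coherent states of the Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stewart proved that a solution of the Benjamin-Ono equation
$$\partial_t u - H\partial_x^2 u = -\partial_x(u^2)$$
which is bounded in $B^{1/2}_{2,1}$ and has size $O(\jBra{x-t}^{-1-\epsilon})$ actually has size $O(\jBra{x-t}^{-2})$. We give a short, self-contained proof. It does not need the Besov bound, and it shows that the solution is either zero or a soliton. We apply the resolvent of the Lax operator to the solution and follow the result at a small frequency $\xi$ for a time $1/\xi$. No dispersive estimates, normal forms, well-posedness theory or explicit solution formulas are used.
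\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
This paper concerns real-valued solutions of the Benjamin-Ono equation
\begin{equation}\label{eqn:BO}
    \partial_t u - H\partial_x^2 u = -\partial_x(u^2)
\end{equation}
on the line, where $H = -i\sgn(D)$ and $D = -i\partial_x$. The equation comes from the theory of internal waves in deep fluids~\cite{Benjamin,DavisAcrivos,Ono}. Its solitons are the translates of $cS(c(x-ct))$, where $c>0$ and
\begin{equation}\label{eqn:soliton}
    S(x) = \frac{2}{1+x^2}, \qquad S + HS' = S^2.
\end{equation}
Amick and Toland~\cite{AmickToland} showed that there are no other solitary waves; see~\cite{GerardHe} for a recent proof based on integrability.

By a coherent state we mean a solution that stays localized in a frame moving to the right, but is not assumed to keep its shape. Kenig and Martel~\cite{KenigMartel} proved a Liouville theorem for such solutions near a soliton. With no closeness assumption, Stewart~\cite{Stewart} showed that a coherent state with tails $O(|x|^{-1-\epsilon})$ has tails $O(|x|^{-2})$, like those of $S$. We will recover his theorem in the following form.

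\begin{thm}[Main theorem, rough version]
A nonzero solution of~\eqref{eqn:BO} whose tails are $O(|x|^{-1-\epsilon})$, uniformly in time, in a frame of constant positive speed is a soliton. In particular, its tails are $O(|x|^{-2})$.
\end{thm}

The proof in~\cite{Stewart} raises the decay exponent in small steps. It combines microlocal dispersive estimates with a paradifferential normal form and a truncated gauge transformation, and it requires weighted bounds for the resulting quadratic, cubic and quartic terms.

A second route has opened since then, through G\'erard's explicit formula~\cite{Gerard}. Gassot, G\'erard and Miller~\cite{GGM} used that formula to prove soliton resolution for regular, decaying data, and the preprint of Pan and Tian~\cite{PanTian} treats a wider class that includes the data considered here. The work closest to ours is that of Badreddine, Killip and Vi\c{s}an~\cite[Theorem~1.5]{BKV}, who show that in a window of constant speed every $L^2$ solution converges to zero or to a soliton. The theorem above can also be deduced from their result, using conservation of the $L^2$ norm and a spectral characterization of solitons. That route rests on low regularity well-posedness, on the construction of the unitary flow of the Lax pair for rough solutions, and on the explicit formula and its long-time limit.

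Our contribution is a proof that needs neither set of tools. Apart from basic Fourier and Hilbert space analysis, everything we use is proved below.

\subsection{Main results}
A solution will always be a real-valued distributional solution, identified with its time-continuous representative. The first statement is the main theorem of~\cite{Stewart}.

\begin{thm}[Stewart]\label{thm:main}
Let $u \in L^\infty_t B^{1/2}_{2,1}$ solve~\eqref{eqn:BO}, and assume that there are $C_0,\epsilon>0$ with
\begin{equation}\label{eqn:hypo}
    |u(x,t)| \leq C_0\jBra{x-t}^{-1-\epsilon} \qquad\text{for all } t\in\bbR.
\end{equation}
Then $|u(x,t)| \lesssim \jBra{x-t}^{-2}$, uniformly in $t \in \bbR$.
\end{thm}

We obtain it from a stronger statement.

\begin{thm}\label{thm:rigid}
Let $u \in C(\bbR;L^2)$ solve~\eqref{eqn:BO} and satisfy~\eqref{eqn:hypo}. Then either $u = 0$, or $u(x,t) = S(x-t-x_0)$ for some $x_0\in\bbR$. Moreover, for every integer $n \geq 0$,
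\begin{equation}\label{eqn:symb}
    |\partial_x^n u(x,t)| \lesssim_{n,C_0} \jBra{x-t}^{-n-2}.
\end{equation}
\end{thm}

For $n\geq1$, the bounds~\eqref{eqn:symb} are those of~\cite[Theorem~3]{Stewart}, now with no hypotheses on the derivatives of $u$. A frame of any speed $c>0$ is reduced to one of speed $1$ by passing to the solution $c^{-1}u(c^{-1}x,c^{-2}t)$.

\subsection{Sketch of the proof}
Put $w(x,t) = u(x+t,t)$, and let $q = P^+w$ be its positive frequency part. The Lax operator $L = D - P^+w$ acts on functions with positive frequencies. For large $\kappa$, the function $m = (L+\kappa)^{-1}q$ is bounded in $H^1$ and solves
\begin{equation}\label{eqn:m-evol}
    \partial_t m + \partial_x\bigl[(2\kappa-1)m - 2q\bigr] = i m_{xx} + 2q_x m.
\end{equation}
Two positive frequencies can have a small sum only if both are small. Hence the Fourier transform of the right side is $O(\xi^2)$, and at low frequency~\eqref{eqn:m-evol} is a conservation law with flux $(2\kappa-1)m-2q$. A conserved density that stays localized can carry no net flux. This gives
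$$\langle (L+\kappa)^{-1}q,q\rangle = \frac{1}{2\kappa-1}\int w\,dx$$
for all large $\kappa$, which forces $Lq = -\frac12 q$. Differentiating this eigenvalue equation in $\xi$ shows that $\hat q$ is an exponential, so $w$ is a soliton.

Several ingredients are known. The Lax pair is due to Nakamura~\cite{Nakamura} and Bock and Kruskal~\cite{BockKruskal}. The function $1+m$ is a Jost solution, and~\eqref{eqn:m-evol} is its classical time evolution~\cite{FokasAblowitz,KaupMatsuno}. Its use as a gauge for rough solutions is due to Killip, Laurens and Vi\c{s}an~\cite{KLV}. The flux argument is of virial type; its nearest relatives are the identities in~\cite[Theorem~6.5]{KLV}, \cite[Section~7]{IfrimTataru} and~\cite{MunozPonce}. The last step adapts Wu's proof that the eigenvalues of $L$ are simple~\cite{Wu}; see also~\cite{Sun}. What we have not seen elsewhere is that the zero frequency limit of~\eqref{eqn:m-evol} already yields the eigenvalue equation.

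\subsection{Plan of the paper}
\begin{itemize}
    \item Section~\ref{sec:prelim} fixes notation.
    \item Section~\ref{sec:lin} bounds the resolvent of $L$.
    \item Section~\ref{sec:gauge} derives~\eqref{eqn:m-evol}.
    \item Section~\ref{sec:proof} obtains the eigenvalue equation, solves it, and concludes.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}
We write $\jBra{x} = (1+x^2)^{1/2}$, $\langle f,g\rangle = \int f\bar g\,dx$ and
$$\hat f(\xi) = \int e^{-ix\xi}f(x)\,dx,$$
so that $\hat S(\xi) = 2\pi e^{-|\xi|}$. Let $P^\pm$ be the projections to the frequencies $\pm\xi>0$, and set $L^2_\pm = P^\pm L^2$ and $H^k_\pm = P^\pm H^k$. If $v$ is real and $p = P^+v$, then
\begin{equation}\label{eqn:real}
    v - p = \bar p, \qquad 2ip - iv = -Hv.
\end{equation}
The spaces $H^1$ and $H^1_\pm$ are algebras contained in $L^\infty$. By duality, multiplication is also continuous from $H^{-1}\times H^1$ to $H^{-1}$. For $f \in L^2_+$ and $g\in H^1_+$, the convolution theorem applied to $f_xg = (fg)_x - fg_x$ gives
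\begin{equation}\label{eqn:conv}
    \widehat{f_xg}(\xi) = \frac{i}{2\pi}\int_0^\xi \eta\,\hat f(\eta)\,\hat g(\xi-\eta)\,d\eta, \qquad \xi>0.
\end{equation}

\subsection{The moving frame}
From now on $u$ is as in Theorem~\ref{thm:rigid} and $w(x,t) = u(x+t,t)$. Then $|w| \leq C_0\jBra{x}^{-1-\epsilon}$ and
\begin{equation}\label{eqn:moving}
    E(w) := w_t - w_x - Hw_{xx} + (w^2)_x = 0.
\end{equation}
Both $w$ and $w^2$ lie in $C(\bbR;L^2)$, so $w\in C^1(\bbR;H^{-2})$. At each time, $w$ belongs to
$$\cV = \{v:\bbR\to\bbR \;:\; \|v\|_{L^\infty}\leq C_0,\ \|v\|_{L^2}\leq 2C_0\}.$$
We take $\kappa>C_0+1$. Implicit constants may depend on $C_0$, $\epsilon$ and $\kappa$, but never on $t$.

\section{Linear estimates}\label{sec:lin}

For $v\in\cV$, define the Lax operator
$$L_vf = Df - P^+(vf), \qquad f\in H^1_+.$$
It differs from $D \geq 0$ by a symmetric operator of norm at most $C_0$, so it is self-adjoint on $L^2_+$ and $L_v + \kappa\geq 1$. We may therefore set
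$$R_v = (L_v+\kappa)^{-1}, \qquad m_v = R_vP^+v.$$
Equivalently, $m_v$ is the solution in $H^1_+$ of
\begin{equation}\label{eqn:m-def}
    (D+\kappa)m_v = P^+\bigl(v(1+m_v)\bigr).
\end{equation}

\begin{lemma}\label{lem:res}
For $v,\tilde v\in\cV$ and $f\in L^2_+$,
\begin{gather}
    \|R_vf\|_{H^1}\lesssim\|f\|_{L^2}, \qquad \|R_vf\|_{L^2}\lesssim\|f\|_{H^{-1}},\label{eqn:R-bds}\\
    \|m_v\|_{H^1}\lesssim1, \qquad \|m_v-m_{\tilde v}\|_{H^1}\lesssim\|v-\tilde v\|_{L^2}.\label{eqn:m-bds}
\end{gather}
If a path $t\mapsto v(t)\in\cV$ lies in $C^1(\bbR;H^k)$ for every $k$, then so does $m_v$.
\end{lemma}

\begin{proof}
The function $h = R_vf$ satisfies $\|h\|_{L^2}\leq\|f\|_{L^2}$ and
\begin{equation}\label{eqn:elliptic}
    Dh = f - \kappa h + P^+(vh).
\end{equation}
This proves the first bound in~\eqref{eqn:R-bds}, and the second is its dual. The bounds~\eqref{eqn:m-bds} follow, because
$$m_v - m_{\tilde v} = R_vP^+\bigl((v-\tilde v)(1+m_{\tilde v})\bigr).$$
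For the last claim, induction in~\eqref{eqn:elliptic} shows that $L_v+\kappa : H^{k+1}_+\to H^k_+$ is invertible for each $k\geq0$. This operator is $C^1$ in $t$ in the operator norm, and hence so is its inverse.
\end{proof}

\section{The gauge transformation}\label{sec:gauge}

Set $q = P^+w$ and $m = m_w$. By~\eqref{eqn:m-bds}, $m$ is bounded and continuous in time with values in $H^1$.

\begin{lemma}\label{lem:gauge}
The function $m$ belongs to $C^1(\bbR;H^{-1})$ and satisfies~\eqref{eqn:m-evol}.
\end{lemma}

\begin{proof}
With $T = \partial_t - i\partial_x^2 + (2\kappa-1)\partial_x$, the equation to be proved is
$$Tm = 2q_x(1+m).$$

We first compute with any path $v$ as in the last sentence of Lemma~\ref{lem:res}, not necessarily a solution. Put $p = P^+v$ and $A = D+\kappa-v$. Regarding functions as multiplication operators, we have
\begin{align*}
    AT - TA &= v_t - iv_{xx} + (2\kappa-1)v_x + 2v_xD\\
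            &= 2v_xA + v_t - v_x - iv_{xx} + 2vv_x,\\
    Ap_x - p_xA &= -ip_{xx}.
\end{align*}
By~\eqref{eqn:real}, these combine to give
\begin{equation}\label{eqn:lax}
    A(T-2p_x) = (T+2\bar p_x)A + E(v).
\end{equation}
Apply~\eqref{eqn:lax} to $1+m_v$, and then apply $P^+$. The left side becomes $(L_v+\kappa)r$, where
$$r = Tm_v - 2p_x(1+m_v)\in H^1_+.$$
On the right, \eqref{eqn:m-def} gives $A(1+m_v) = \kappa - P^-(v(1+m_v))$. The operator $T+2\bar p_x$ sends this function into $L^2_-$, where $P^+$ vanishes. Thus $r = R_vP^+\bigl(E(v)(1+m_v)\bigr)$, and Lemma~\ref{lem:res} yields
\begin{equation}\label{eqn:defect}
    \|Tm_v - 2p_x(1+m_v)\|_{L^2}\lesssim\|E(v)\|_{H^{-1}}.
\end{equation}

Now take $v = \rho_\delta*w$, where $\rho_\delta\geq0$ is a standard mollifier in $x$. This path stays in $\cV$ and lies in $C^1(\bbR;H^k)$ for every $k$. By~\eqref{eqn:moving},
$$E(v) = \partial_x\bigl(v^2-\rho_\delta*(w^2)\bigr).$$
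Let $\delta\to0$. Since $w,w^2\in C(\bbR;L^2)$ and $|v|,|w|\leq C_0$, we have $v\to w$ in $L^2$ and $E(v)\to0$ in $H^{-1}$, locally uniformly in time. By~\eqref{eqn:m-bds}, in the same sense, $m_v\to m$ in $H^1$ and $p_x(1+m_v)\to q_x(1+m)$ in $H^{-1}$. Hence~\eqref{eqn:defect} shows that $\partial_tm_v$ converges in $H^{-1}$, locally uniformly in time, to $im_{xx}-(2\kappa-1)m_x+2q_x(1+m)$. This proves the lemma.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{The zero frequency limit}
This is the step that uses the localization of $w$ over long times.

\begin{lemma}\label{lem:eig}
At every time, $q\in H^1_+$ and $L_wq = -\frac12q$.
\end{lemma}

\begin{proof}
By~\eqref{eqn:m-def}, for $\xi>0$,
\begin{equation}\label{eqn:m-hat}
    \hat m(\xi,t) = \frac{1}{\xi+\kappa}\int e^{-ix\xi}\,w(1+m)\,dx.
\end{equation}
We use this formula to define $\hat m(0,t)$ as well. The functions $w$ and $w(1+m)$ lie in $C(\bbR;L^2)$ and are dominated by a multiple of the integrable function $\jBra{x}^{-1-\epsilon}$. Therefore $\hat w$ and $\hat m$ are bounded and continuous on $[0,\infty)\times\bbR$, and
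\begin{equation}\label{eqn:unif}
    \hat w(\xi,t)\to\hat w(0,t), \quad \hat m(\xi,t)\to\hat m(0,t) \quad\text{as }\xi\downarrow0,\text{ uniformly in }t\in\bbR.
\end{equation}

Take the Fourier transforms of~\eqref{eqn:moving} and~\eqref{eqn:m-evol} and integrate in time. Since $\hat q = \hat w$ for $\xi>0$, formula~\eqref{eqn:conv} gives $|\widehat{q_xm}(\xi)|\lesssim\xi^2$. So for almost every $\xi \in (0,1)$, and then by continuity for all such $\xi$,
\begin{align}
    \hat w(\xi,t)-\hat w(\xi,0) &= O(\xi|t|),\notag\\
    \hat m(\xi,t)-\hat m(\xi,0) &= i\xi\int_0^t\bigl[2\hat w-(2\kappa-1)\hat m\bigr](\xi,s)\,ds + O(\xi^2|t|).\label{eqn:key}
\end{align}
Sending $\xi\downarrow0$ with $t$ fixed shows that $\mu := \hat w(0,t)$ and $\nu := \hat m(0,t)$ do not depend on $t$. Next, put $t = 1/\xi$ in~\eqref{eqn:key} and send $\xi\downarrow0$. By~\eqref{eqn:unif}, the left side tends to $0$ and the right side tends to $i[2\mu-(2\kappa-1)\nu]$. Thus $\nu = 2\mu/(2\kappa-1)$.

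On the other hand, \eqref{eqn:m-hat} gives $\kappa\nu = \mu+\langle m,w\rangle = \mu+\langle m,q\rangle$. We conclude that, at every time and for every $\kappa>C_0+1$,
\begin{equation}\label{eqn:beta}
    \langle m,q\rangle = \langle(L_w+\kappa)^{-1}q,q\rangle = \frac{\mu}{2\kappa-1}.
\end{equation}
Here $\mu = \int w\,dx$ is real and independent of $\kappa$. Differentiating~\eqref{eqn:beta} in $\kappa$ gives $\|m\|_{L^2}^2 = 2\mu/(2\kappa-1)^2$. Since $\kappa(L_w+\kappa)^{-1}$ tends strongly to the identity as $\kappa\to\infty$, \eqref{eqn:beta} also gives $\|q\|_{L^2}^2 = \mu/2$. Hence
$$\|(2\kappa-1)m-2q\|_{L^2}^2 = 2\mu-4\mu+2\mu = 0.$$
So $q = (\kappa-\frac12)m\in H^1_+$, and $(L_w+\kappa)q = (\kappa-\frac12)q$.
\end{proof}

\subsection{Identification of the profile}
We now work at a fixed time.

\begin{lemma}\label{lem:profile}
At every time, $w$ is either zero or a translate of $S$.
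\end{lemma}

\begin{proof}
Suppose that $w\neq0$. By Lemma~\ref{lem:eig}, $q$ is a nonzero element of the space $K = \ker(L_w+\frac12)$. Any $f\in K$ satisfies
\begin{equation}\label{eqn:eig-hat}
    (\xi+\tfrac12)\hat f(\xi) = \widehat{wf}(\xi), \qquad \xi>0.
\end{equation}
Since $\jBra{x}w$ is bounded, $\widehat{wf}\in H^1(\bbR)$. Thus $\hat f\in H^1(0,\infty)$, and on $(0,\infty)$,
\begin{equation}\label{eqn:eig-diff}
    (\xi+\tfrac12)\,\partial_\xi\hat f = \partial_\xi\widehat{wf}-\hat f\in L^2.
\end{equation}
In particular, there is a function $g\in H^1_+$ with $\hat g = \partial_\xi\hat f$ on $(0,\infty)$. On the whole line, the distributional derivative of $\hat f$ is $\hat g+\hat f(0+)\delta_0$, which means that
$$-ixf = g+\frac{\hat f(0+)}{2\pi}.$$
As $\partial_\xi\widehat{wf}$ is the Fourier transform of $-ixwf$, equation~\eqref{eqn:eig-diff} becomes
$$(L_w+\tfrac12)g = \frac{\hat f(0+)}{2\pi}\,q-f.$$
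The right side lies in $K$. The left side is orthogonal to $K$, because $L_w$ is self-adjoint. So both sides vanish:
$$f = \frac{\hat f(0+)}{2\pi}\,q, \qquad g\in K.$$

The first relation shows that $K = \bbC q$ and that $\hat q(0+) = 2\pi$. The second, applied with $f = q$, then shows that $\partial_\xi\hat q$ is a constant multiple of $\hat q$ on $(0,\infty)$. Hence
$$\hat q(\xi) = 2\pi e^{-(b+ix_0)\xi}, \qquad \xi>0,$$
where $x_0\in\bbR$, and $b>0$ because $q\in L^2$. Letting $\xi\downarrow0$ in~\eqref{eqn:eig-hat} with $f = q$ gives $\pi = \|q\|_{L^2}^2 = \pi/b$, so $b = 1$. Since $w$ is real, $\hat w(\xi) = 2\pi e^{-|\xi|-ix_0\xi}$ for all $\xi$. That is, $w = S(\cdot-x_0)$.
\end{proof}

\subsection{The decay estimates}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Lemma~\ref{lem:profile} and~\eqref{eqn:soliton}, we have $w+Hw_x = w^2$ at every time. Equation~\eqref{eqn:moving} then reads $w_t = 0$. Hence $u = 0$, or $u(x,t) = S(x-t-x_0)$ with $x_0$ fixed. In the second case, evaluating~\eqref{eqn:hypo} at $x = t+x_0$ gives $\jBra{x_0}\leq C_0/2$. Together with $|S^{(n)}(x)|\lesssim_n\jBra{x}^{-n-2}$, this proves~\eqref{eqn:symb}.
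\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Now let $u$ be as in Theorem~\ref{thm:main}. It is bounded, and it lies in $L^\infty_tH^{1/2}$ because $B^{1/2}_{2,1}\subset H^{1/2}$. So~\eqref{eqn:BO} gives $\partial_tu\in L^\infty_tH^{-3/2}$, and by interpolation $\|u(t)-u(s)\|_{L^2}\lesssim_u|t-s|^{1/4}$. Thus Theorem~\ref{thm:rigid} applies, and~\eqref{eqn:symb} with $n = 0$ is the required bound.
\end{proof}

\end{document}
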